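# Absence and Occurrence of Sharp Melting in Trapped Dark and Dark-Bright Soliton Clouds

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Wang and Kevrekidis suggested that a trapped lattice of dark or dark-bright solitons melts gradually. They left open whether their particle models have a phase transition, possibly in another order parameter. We settle this question for the free energy and for all local order parameters.

For $N$ dark solitons, the partition function has no zeros in a fixed sector of complex temperatures, whatever $N$ and the chemical potential $\mu\ge N$. Hence no scaling limit of $N$, $\mu$ and the temperature produces a transition. We compute the order parameter up to an error $O(\ln\ln N/N)$, uniformly in $\mu$ and the temperature, and obtain a universal, strictly decreasing melting curve at large density.

For dark-bright solitons, there is no transition in the ordinary thermodynamic limit. In the dilute limit, the sign of the interaction decides: chains with a positive potential melt smoothly, whereas out-of-phase chains melt discontinuously at an explicit temperature.

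## I. Introduction

Dark solitons in elongated Bose-Einstein condensates behave much like particles [1]. At large density, an array of them is modeled by a Toda chain in a harmonic trap [2]. In two-component condensates, dark-bright (DB) solitons form similar chains, with a force that depends on the relative phase of the bright parts [3].

Wang and Kevrekidis [4] studied the heating of both chains with Gross-Pitaevskii, particle and Monte Carlo simulations. Their order parameter decayed smoothly for 30 dark solitons and for 10 DB solitons. They cautioned that this diagnostic might hide a transition, and asked for a definitive thermodynamic analysis.

For homogeneous short-range chains, the absence of transitions is classical [5]. For inhomogeneous systems, there are exact density functionals [6], local density limits in slowly varying potentials (see [7] and its references), and an analyticity theorem for inhomogeneous jellium [8]. Closest to our setting, Kethepalli et al. [9] derived density profiles of trapped hard rods, and studied a trapped Toda chain with crossings numerically and in a harmonic approximation.

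These results do not control the soliton problem. Its natural limits change the particle number, the interaction and the temperature together, and the pressure vanishes at the edges of the cloud. In coupled limits, one-dimensionality alone does not prevent sharp transitions, as our DB result shows.

Our aim is to obtain estimates that hold at finite $N$ with constants independent of the parameters. We treat the trap as a repulsive quadratic interaction between the gaps and recenter it self-consistently. Such recentering has been used for Ising models with real parameters [10]. Here we carry it out at complex temperature and control the fluctuation correction, which diverges because of the edges.

Sections II and III introduce the two models and the estimates. Section IV contains the results, and Section V lists what remains open.

## II. One-component dark solitons

### A. The particle picture

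Consider ordered positions $x_1<\dots<x_N$, with $N\ge2$, and the $n=N-1$ gaps $r_j=x_{j+1}-x_j$. The potential energy is
$$\frac{\omega^2}{2}\sum_i x_i^2+\sum_j U(r_j).$$
For dark solitons, $\omega^2=1/2$ and $U(r)=4\mu e^{-2\sqrt\mu\,r}$ [2,4]. The $N$-soliton branch starts at $\mu=N+1/2$, so we assume $N\le\mu$. We measure length in units of $1/(2\sqrt\mu)$ and energy in units of $4\mu$. Then
$$U(r)=e^{-r},\qquad \varepsilon:=\omega^2N^2=\frac{N^2}{32\mu^2}\le\frac1{32}.\tag{1}$$

Let $L$ be the $n\times n$ tridiagonal matrix with entries $(-1,2,-1)$. Its inverse is
$$G_{jk}=\min(j,k)\,[N-\max(j,k)]/N .$$
With $d_j=\min(j,N-j)$, we have $G_{jk}\le G_{kk}\le d_k$. If $\bar x$ is the center of mass, then $\sum x_i^2=N\bar x^2+r^TGr$. The momenta and $\bar x$ are independent Gaussians, which leaves
$$H(r)=\sum_jU(r_j)+\tfrac12\omega^2r^TGr,\qquad r\in(0,\infty)^n .$$
We write $\langle\cdot\rangle$ for the Gibbs average at $\beta=1/T$, and put $\gamma=\beta\omega^2$. The definitions below apply to any bounded $U$. The letters $c,C$ denote positive constants that may change from line to line.

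### B. Order parameters

The order parameter of [4] is
$$m=\frac1n\sum_j\cos(qr_j),\qquad q=\frac{2\pi}{a_0},$$
where the lattice constant $a_0$ does not depend on $T$. More generally, a *local order parameter* is an average of $T$-independent functions, each bounded by 1 and depending on at most a fixed number of gaps.

For real functions $|f_j|\le1$, we introduce a conjugate field $h$ through
$$Z(\beta,h)=\int e^{-\beta H+h\sum_jf_j(r_j)}\,dr .$$
This is holomorphic for $\operatorname{Re}\beta>0$. At complex parameters, averages are defined as ratios of integrals.

### C. Self-consistent pressures

Fix $\beta>0$ and set
$$w(p)=\int_0^\infty e^{-\beta U(r)-pr}dr,\qquad \nu_p(r)=\frac{e^{-\beta U(r)-pr}}{w(p)} .$$
Let $\bar r(p)$ and $\sigma^2(p)=-\bar r'(p)$ be the mean and variance of $\nu_p$. For dark solitons, $w$ is an incomplete gamma function:
$$w(p)=\beta^{-p}\int_0^\beta y^{p-1}e^{-y}dy.$$

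The function $p^TLp/(2\gamma)+\sum_j\ln w(p_j)$ is strictly convex on $(0,\infty)^n$. It diverges at the boundary and at infinity, because $\ln w(p)=-\ln p+O(1)$. Hence there is a unique positive solution of
$$p_j=\gamma\sum_kG_{jk}\,\bar r(p_k).\tag{2}$$
With $p_0=p_N=0$, this solution is concave and symmetric in $j$. In particular,
$$p_k\ge (2d_k/N)\max_jp_j.\tag{3}$$

Write $\bar r_j=\bar r(p_j)$ and $\sigma_j=\sigma(p_j)$. Let $g_j$ be the density of $\eta_j=(r_j-\bar r_j)/\sigma_j$ under $\nu_{p_j}$. Expanding $H$ about $\bar r$ and using (2) gives the exact identity
$$e^{-\beta H}=\text{const}\cdot e^{-\eta^TK\eta/2}\prod_jg_j(\eta_j),\qquad K_{jk}=\gamma\sigma_jG_{jk}\sigma_k .\tag{4}$$

We call the chain *regular* if, for $b=0$ or $b=1$ and for all $j$,
$$g_j(\eta)\le Ce^{-c|\eta|},\qquad \sigma_j^2\le C\Big(\frac1{p_j^2}+\frac b{p_j}\Big),\qquad \bar r_j\ge c\Big(b+\frac1{p_j}\Big).\tag{R}$$

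Every log-concave density with mean 0 and variance 1 obeys the first bound in (R), with absolute constants [11]. Consequently, suppose $\nu_{p_j}\le C\tilde\nu$ for a log-concave probability density $\tilde\nu$. Then the two variances are comparable, the means differ by $O(\sigma_j)$, and $g_j$ obeys that bound too.

**Lemma 1.** (a) If $\beta\sup|U|\le B_0$, the chain is regular, with constants depending only on $B_0$. (b) The chain (1) is regular at every temperature, with absolute constants.

*Proof.* (a) The density $\nu_p$ lies between $e^{-2B_0}pe^{-pr}$ and $e^{2B_0}pe^{-pr}$. This gives (R) with $b=0$.

(b) By (a), we may take $\beta\ge2$. Integration by parts gives
$$p\,\bar r(p)=1+\beta\int re^{-r}\nu_p\,dr\in[1,\beta].\tag{5}$$
Suppose $\max p_j\ge\beta/2$. Then (3) and (5) give $\bar r_k\le N/d_k$, and (2) gives $\max p_j\le\gamma N^2\le\beta/32$. This is a contradiction, so all $p_j<\beta/2$.

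For $p\le\beta/2$, the convex function $W=\beta U+pr$ has its minimum at $r_*=\ln(\beta/p)\ge\ln2$, and
$$|W'(r)|\ge cp\min(|r-r_*|,1).\tag{6}$$
Another integration by parts gives $\int(r-r_*)W'\nu_p\,dr\le1$. With (6), this yields
$$\int|r-r_*|\,\nu_p\,dr\le C(p^{-1}+p^{-1/2}).$$
The left side is at least $c\sigma$, because log-concavity gives $\nu_p\le C/\sigma$. Finally, $\nu_p$ increases on $(0,r_*)$, so $\bar r\ge r_*/2$. Together with (5), this proves (R) with $b=1$. ∎

Until the end of this section we assume (R), and all constants depend only on those in (R). We group the gaps into shells
$$I_i=\{j:\ 2^{-i-1}N<d_j\le2^{-i}N\},\qquad i\ge1 ,$$
and let $J_l=\bigcup_{i\ge l}I_i$ be the edge region.

**Lemma 2.** We have
$$\max_j\sum_kK_{jk}\le C,\qquad \sum_{j\in I_i}K_{jj}\le \frac Ci,\qquad \sum_jK_{jj}^{3/2}\le C,\tag{7}$$
$$\sum_{j,k\in J_l}K_{jk}\sqrt{K_{jj}K_{kk}}\le \frac Cl .\tag{8}$$
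In particular, $\operatorname{tr}K\le C\ln\ln(8N)$.

*Proof.* Put $\ell_j=\ln(N/d_j)$. For $j\le N/2$ and $k\ge j$, concavity gives $p_k\le kp_j/j$. By (2) and (R),
$$p_j^2\ge c\gamma j^2\sum_{k=j}^{N-1}\Big(\frac1k-\frac1N\Big)\ge c\gamma j^2(\ell_j-1+e^{-\ell_j}).$$
The last bracket is at least $\ell_j/4$, since $\ell_j\ge\ln2$. By symmetry, for all $j$,
$$p_j^2\ge c\gamma d_j^2\ell_j.\tag{9}$$

If $b=0$, or if $p_j,p_k\le1$, then $K_{jk}\le C\gamma\min(d_j,d_k)/(p_jp_k)$, and we apply (9).

Otherwise $b=1$, and we may assume $p_j\ge\max(1,p_k)$. Then (R) gives $p_k\sigma_k\sigma_j\le C$. Also, (2) gives $p_k\ge c\gamma\sum_iG_{ki}=c\gamma NG_{kk}/2$. Thus $K_{jk}\le C/N$.

In all cases,
$$K_{jk}\le\frac CN+\frac{C}{\max(d_j,d_k)\sqrt{\ell_j\ell_k}} .$$
For $j\in I_i$ and $k\in I_{i'}$ with $i'\le i$, this implies
$$K_{jk}\le\frac CN\Big(1+\frac{2^{i'}}{\sqrt{ii'}}\Big)\le \frac{C2^{i'}}{Ni'} .$$
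Since $|I_i|\le2^{1-i}N$, a row with index in $I_i$ has sum at most
$$C+C\sum_{i'\le i}(ii')^{-1/2}+C\sum_{i'>i}2^{i-i'}\le C.$$
The bound on each shell's trace is immediate, and $K_{jj}\le C/d_j$ gives the last bound in (7). A pair of shells with $i'\le i$ contributes at most $C2^{-(i-i')/2}/i'^2$ to (8). Summing over $i\ge i'\ge l$ completes the proof. ∎

### D. Complex temperatures

**Proposition 3.** For complex $|\delta|,|h|<c$, the following hold.

1. $Z(\beta(1+\delta),h)\ne0$, and its logarithm is an affine function of $\delta$ plus a holomorphic function bounded by $CN$.
2. If $|\varphi|\le1$ depends only on the gaps in a set $S$, then $|\langle\varphi\rangle|\le C^{|S|+1}$ at these complex parameters.

Moreover, at $\delta=h=0$,
$$\Big|\sum_j\Big(\langle f_j(r_j)\rangle-\int f_j\nu_{p_j}dr\Big)\Big|\le C\ln\ln(8N).\tag{10}$$

*Proof.* Write $\tau=(\delta,h)$. We shrink its polydisc finitely many times, always by an amount depending only on the constants in (R).

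*Step 1: complex recentering.* Define
$$\tilde g_j=z_j^{-1}\,g_j^{1+\delta}\,e^{hf_j-u_j\eta},$$
where $z_j$ normalizes the integral to 1. By (R) and the Schwarz lemma, for small $\tau$ and $u_j$ the number $z_j$ is close to 1, and
$$|\tilde g_j-g_j|\le C(|\tau|+|u_j|)\,e^{-c|\eta|}.\tag{11}$$
The mean $y_j$ of $\tilde g_j$ is holomorphic and bounded. At the origin, $y_j=0$ and $\partial_{u_j}y_j=-1$. Hence $y_j=-u_j+R_j$, with
$$|R_j|\le C(|\tau|+|u_j|^2),\qquad |\partial_{u_j}R_j|\le C(|\tau|+|u_j|).$$

We choose $u$ to solve $u=(1+\delta)Ky$, that is,
$$u=A(R+\delta y),\qquad A=(I+K^{-1})^{-1}.$$
The matrix $I+K^{-1}$ is positive definite with nonpositive off-diagonal entries, so $A$ has nonnegative entries. Since $A=K-KA$, we have $A\le K$ entrywise, and (7) bounds $A$ on $\ell^\infty$.

The contraction principle now gives a holomorphic solution $u(\tau)$, real for real $\tau$, with $\|u\|_\infty+\|y\|_\infty\le C|\tau|$. The complex variance of $\tilde g_j$ is $v_j=1+O(|\tau|)$.

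Set
$$Q=\tfrac12(\eta-y)^TK(\eta-y),\qquad \mathcal D=\tfrac12\sum_jK_{jj}v_j,$$
$$F_\varphi(\tau,\lambda)=e^{\lambda\mathcal D}\int\varphi\,e^{-\lambda Q}\prod_j\tilde g_j\,d\eta .$$
The function $F_\varphi$ is holomorphic for small $\tau$ and $\operatorname{Re}\lambda>0$. Completing the square in (4) gives
$$Z=e^{c_0+c_1\delta+\Phi-(1+\delta)\mathcal D}F_1(\tau,1+\delta),\qquad \langle\varphi\rangle=\frac{F_\varphi(\tau,1+\delta)}{F_1(\tau,1+\delta)}.\tag{12}$$
Here $\Phi=\sum_j\ln z_j+u\cdot y/2$, and the numbers $c_0,c_1$ depend on the chain but not on $\tau$.

*Step 2: real $\lambda$.* We claim that
$$|F_\varphi(\tau,\lambda)|\le C^{|S|+1}\qquad\text{for }\tfrac12\le\lambda\le\tfrac32.\tag{13}$$
Let $B$ be a centered Gaussian vector with covariance $\lambda K$, so that $e^{-\lambda Q}=\mathbb E\,e^{iB\cdot(\eta-y)}$. Each integration over $\eta_j$ with $j\notin S$ produces a factor $\phi_j(B_j)$, where
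$$\phi_j(t)=\int\tilde g_j\,e^{it(\eta-y_j)}d\eta .$$
By (11), the integral of the modulus of this integrand is at most $e^{C|\tau|(1+|t|)}$. For $|t|\le1$, Taylor's formula gives $\phi_j(t)=1-v_jt^2/2+O(|t|^3)$. In particular, $|\phi_j|\le1$ on a fixed neighborhood of $0$.

These facts give two bounds for all real $t$:
$$|\phi_j(t)|\le e^{C|\tau|t^2},\qquad |\phi_j(t)|\le e^{\psi_j(t)},\qquad \psi_j(t)=-\frac{\operatorname{Re}v_j}{2}t^2+\frac{C|t|^3}{1+|t|}.$$
For $j\in S$ we integrate the modulus instead. It obeys both bounds up to a constant factor.

Use the second bound on $J_l$ and the first elsewhere. With $\Psi=\sum_{j\in J_l}\psi_j(B_j)$, the Cauchy-Schwarz inequality gives
$$|F_\varphi|\le C^{|S|}\,e^{\lambda\operatorname{Re}\mathcal D+\mathbb E\Psi}\,\Big(\mathbb E\,e^{2(\Psi-\mathbb E\Psi)}\Big)^{1/2}\Big(\mathbb E\,e^{C|\tau|\sum_{j\notin J_l}B_j^2}\Big)^{1/2}.\tag{14}$$

We need two Gaussian inequalities. The first is the Maurey-Pisier inequality [12]:
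$$\mathbb E\,e^{2(\Psi-\mathbb E\Psi)}\le\mathbb E\exp\Big(\frac{\pi^2}{2}\lambda\,\nabla\Psi^TK\nabla\Psi\Big).$$
The second follows from Jensen's inequality. For arbitrarily correlated standard normal variables $X_j$ and weights $t_j\ge0$,
$$\sum_jt_j\le\tfrac14\quad\Longrightarrow\quad\mathbb E\,e^{\sum_jt_jX_j^2}\le\sqrt2.\tag{15}$$

Take $X_j=B_j/\sqrt{\lambda K_{jj}}$. Since $|\psi_j'(t)|\le C|t|$,
$$\nabla\Psi^TK\nabla\Psi\le C\sum_{j,k\in J_l}K_{jk}\sqrt{K_{jj}K_{kk}}\;X_j^2 .$$
By (8), we can fix $l$ so large that (15) bounds the first bracket in (14). By (7), $\sum_{j\notin J_l}K_{jj}\le C(1+\ln l)$, so (15) bounds the second bracket once $\tau$ is small. Finally, the divergent parts of $\mathcal D$ and $\mathbb E\Psi$ cancel:
$$\lambda\operatorname{Re}\mathcal D+\mathbb E\Psi\le C\sum_{j\notin J_l}K_{jj}+C\sum_jK_{jj}^{3/2}\le C .$$
This proves (13).

*Step 3: complex $\lambda$.* For real $\tau$, the $\tilde g_j$ are probability densities, so $|F_\varphi(\tau,\lambda)|\le F_1(\tau,\operatorname{Re}\lambda)$. Thus $|F_\varphi|\le C_S:=C^{|S|+1}$ whenever $|\lambda-1|\le1/2$ and either $\tau$ or $\lambda$ is real.

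We combine the two cases by Bernstein's argument for separately analytic functions (see [13]). Expand in Chebyshev polynomials:
$$F_\varphi(\tau,1+x/4)=\sum_k\alpha_k(\tau)T_k(x).$$
For complex $\tau$, the bound on $[-1,1]$ gives $|\alpha_k|\le2C_S$. For real $\tau$, the bound on the Bernstein ellipse of parameter 3 gives $|\alpha_k|\le2C_S3^{-k}$.

The two-constants theorem, applied in $\delta$ and then in $h$, yields $|\alpha_k|\le2C_S2^{-k}$ on a smaller fixed polydisc. Since $|T_k(x)|\le(3/2)^k$ for $|x|\le2/5$, we obtain $|F_\varphi|\le8C_S$ on that polydisc for $|\lambda-1|\le1/10$.

*Step 4: absence of zeros.* At $\tau=0$, the mean of $Q$ under $\prod g_j$ equals $\mathcal D$. Jensen's inequality therefore gives $F_1(0,1)\ge1$. By Step 3 and the Schwarz lemma,
$$\operatorname{Re}F_1(\tau,1+\delta)\ge\tfrac12$$
on a fixed polydisc. Since $|\Phi|\le CN$ and $|\mathcal D|\le C\operatorname{tr}K$, statements 1 and 2 follow from (12).

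For (10), differentiate $\ln Z$ in $h$ at $\tau=0$. There $u=y=0$, so $\partial_h\Phi=\sum_j\int f_j\nu_{p_j}dr$. Cauchy's estimate bounds the other terms by $C(1+\operatorname{tr}K)$. ∎

## III. Dark-bright solitons

### A. The particle picture

For identical DB solitons, the potential derived in [3] and used in [4] has the form
$$U(r)=(A_1+A_2r)e^{-D_0r}+(A_3+A_4r)e^{-2D_0r}.\tag{16}$$
Here $D_0>0$ is the inverse soliton width. The coefficient $A_2$ is a positive multiple of $\cos\Delta\theta$, where $\Delta\theta\in\{0,\pi\}$ is the phase difference of adjacent bright parts. We keep these coefficients fixed, and $\omega$ again denotes the soliton oscillation frequency.

The potential is bounded, but it need not be convex. In the out-of-phase case $\Delta\theta=\pi$ simulated in [4], it is negative at large $r$.

### B. Regularity at low temperature

Lemma 1(a) covers (16) for $T\ge T_0>0$. For positive potentials in a weak trap, this restriction can be removed.

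**Lemma 4.** Let $U$ be continuous and positive on $[0,\infty)$ and tend to $0$. Suppose that for large $r$ it is $C^2$, with $U''\ge-\kappa U'>0$ for some $\kappa>0$. If $\omega N$ is sufficiently small, the chain is regular at every temperature. The threshold and the constants depend only on $U$.

Every positive potential of the form (16) satisfies these hypotheses.

*Proof.* We may take $\beta\ge2$. Let $\tilde U$ equal $U$ on $[R,\infty)$, and continue it by its tangent on $[0,R]$. As $R\to\infty$, this tangent tends to zero uniformly on $[0,R]$. Since $U$ is positive and eventually convex, we can fix $R$ so that $\tilde U$ is convex and $\tilde U\le U$.

Put $F=|U'(R)|$, and define $R_1>R$ by $|U'(R_1)|=F/2$. For $p\le\beta F/2$, the log-concave density $\tilde\nu_p$ built from $\tilde U$ increases on $(0,R_1)$. It therefore gives mass at least $1-R/R_1$ to $(R,\infty)$. It follows that $\nu_p$ does too, and that $\nu_p\le C\tilde\nu_p$.

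The hypothesis on $U''$ and the bound $p\le\beta F/2$ give (6) for $\beta\tilde U+pr$. The argument of Lemma 1 then yields the first two bounds in (R), with $b=1$.

On $(R,\infty)$ the weight $e^{-\beta U}$ increases, and on $(R,R_1)$ so does $\nu_p$. The mean conditioned on $r>R$ is thus at least $\max(1/p,R)$, which gives the third bound.

It remains to show that $\max p_j<\beta F/2$. Integration by parts for $\tilde\nu_p$, as in (5), gives $\bar r(p)\le C\beta/p$ for $p\le\beta F/2$. If $\max p_j\ge\beta F/2$, then (3) and the monotonicity of $\bar r$ give $\bar r_k\le CN/d_k$. Hence $\max p_j\le C\beta\omega^2N^2$, which is a contradiction for small $\omega N$. ∎

## IV. Results

### A. One-component dark solitons

**Theorem 1 (no transition in any scaling limit).** There are absolute constants $c,C$ such that the following hold for all $2\le N\le\mu$.

1. $Z(\beta,h)\ne0$ whenever $|\arg\beta|<c$ and $|h|<c$.
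2. If $|\varphi|\le1$ depends on at most $s$ gaps, then for every $T>0$ and $k\ge0$,
$$\big|(T\partial_T)^k\langle\varphi\rangle\big|\le k!\,C^{k+s+1}.\tag{17}$$
3. For every $T>0$ and $a_0>0$,
$$\Big|\langle m\rangle-\frac1n\sum_j\operatorname{Re}\frac{w(p_j-iq)}{w(p_j)}\Big|\le C\,\frac{\ln\ln(8N)}{N}.\tag{18}$$
4. Take any sequence of parameters $(N,\mu,T_*)$ and set $T=tT_*$. Consider the specific heat per particle, the susceptibility $N^{-1}\partial_h^2\ln Z$, or the mean of any local order parameter. As functions of $t>0$, these have convergent subsequences, and every limit is real analytic.

*Proof.* By Lemma 1, Proposition 3 applies at every $\beta>0$ with absolute constants. The corresponding discs cover a sector, which proves part 1. Cauchy's estimate in $\ln\beta$ gives part 2. Part 3 is (10) with $f_j=\cos qr$.

The specific heat $N^{-1}\beta^2\partial_\beta^2\ln Z$ and the susceptibility do not involve the affine term of $\ln Z$. By Cauchy's estimate, they are uniformly bounded in a smaller sector, as are local order parameters. Montel's theorem gives part 4. ∎

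In particular, (17) shows that a fixed drop in a local order parameter requires a fixed relative change in temperature, however large the cloud is.

We next identify the melting curves. Let $\mathcal G(s,s')=\min(s,s')[1-\max(s,s')]$.

**Theorem 2 (melting curves).**

(a) Fix a bounded $U$, a temperature and $q$. Let $N\to\infty$ with $\omega N\to\Omega>0$. For dark solitons, this means that $N/\mu$ and the original $T/\mu$ stay fixed. Then
$$\langle m\rangle\to\int_0^1\operatorname{Re}\frac{w(p(s)-iq)}{w(p(s))}\,ds,\tag{19}$$
where $p$ is the unique positive solution of
$$-p''=\beta\Omega^2\,\bar r(p),\qquad p(0)=p(1)=0.\tag{20}$$
The limit is real analytic in $T>0$.

(b) For dark solitons, let $N\to\infty$ and $\mu/N\to\infty$ at arbitrary rates. Let $a_0$ be the mean gap of the ground state, and put $T=t\,\omega^2N^2a_0^2$. Then
$$\langle m\rangle\to M(t)=\int_0^1\frac{p^2}{p^2+4\pi^2}\,ds,\qquad -t\,p''=1+\frac1p,\quad p(0)=p(1)=0.\tag{21}$$
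The function $M$ is analytic and decreases strictly from 1 to 0. As $t\to0$, $1-M(t)\sim4\pi^2t$.

*Proof.* We first pass to the limit in (2). Suppose that $\gamma N^2\to\gamma_*>0$, that $\bar r$ converges locally uniformly to a strictly decreasing function, and that
$$c/p\le\bar r(p)\le C(1+1/p).\tag{22}$$
By (9), $p_k\ge cd_k/N$. Hence $G_{jk}\bar r_k\le CN$, and the $p_j$ are bounded.

Their concave interpolants have subsequences converging locally uniformly on $(0,1)$. By dominated convergence, each limit satisfies
$$p(s)=\gamma_*\int_0^1\mathcal G(s,s')\,\bar r(p(s'))\,ds'.$$
The solution is unique, because the difference of two solutions cannot have a positive maximum. So the whole sequence converges.

For (a), the bounds (22) follow from the boundedness of $U$. Equation (10) gives (19), and Proposition 3 with Montel's theorem gives analyticity.

For (b), we first find $a_0$ in the units (1), where $\varepsilon\to0$. At the minimizer of $H$ on $\mathbb R^n$, the forces $P_j=e^{-r_j}$ satisfy $LP=\omega^2r$. At the maximum of $P$, this gives $r_{\min}\ge0$. So $P$ is concave and symmetric, and the analogue of (3) gives
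$$r_{\min}\le r_j\le r_{\min}+\ln(N/2d_j).$$
Thus $a_0=r_{\min}+O(1)$. At the center of the chain, $P=\omega^2Gr$ gives
$$c\varepsilon r_{\min}\le e^{-r_{\min}}\le\varepsilon(r_{\min}+C).$$
Therefore $a_0\sim\ln(1/\varepsilon)$. Since $\beta=1/(t\varepsilon a_0^2)$, we have $r_1:=(\ln\beta)/a_0\to1$.

Now measure lengths in units of $a_0$, so that $\gamma N^2=1/t$ and $q=2\pi$. The gap weight $\exp(-\beta e^{-a_0r})$ is increasing, and lies in $[1/e,1]$ for $r\ge r_1$. Hence $1/p\le\bar r\le r_1+e/p$, which is (22).

The weight tends to the indicator of $r>1$. So $\bar r\to1+1/p$, and the mean of $\cos2\pi r$ tends to $p^2/(p^2+4\pi^2)$, both locally uniformly in $p$. The uniform estimate (18) now gives (21). Analyticity follows from Theorem 1.

Let $t_1<t_2$, with solutions $p^{(1)}$ and $p^{(2)}$. At a nonnegative interior maximum of $p^{(2)}-p^{(1)}$, equation (21) would make the second derivative positive, which is impossible. Hence $p^{(2)}<p^{(1)}$ on $(0,1)$, and $M$ decreases strictly.

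Concavity and the integral equation give $\max p\le (C/t)(1+1/\max p)$, so $M\to0$ as $t\to\infty$. They also give $p\ge s(1-s)/(2t)$. Inserting this lower bound into the term $1/p$ yields
$$0\le p(s)-\frac{s(1-s)}{2t}\le-2s\ln s-2(1-s)\ln(1-s).$$
Thus $p(ty)\to y/2$ as $t\to0$, while $p(ty)\ge y/4$ for $ty\le1/2$. By symmetry and dominated convergence,
$$\frac{1-M(t)}t\to2\int_0^\infty\frac{4\pi^2\,dy}{4\pi^2+y^2/4}=4\pi^2 .\qquad∎$$

Equation (20) is the hydrostatic equation expected from the local density approximation. The profile in (21) is that of trapped hard rods [9], whose length emerges here as the soliton lattice constant.

Theorem 2(b) identifies the melting scale as $\omega^2N^2a_0^2/(4\pi^2)$. In the original units, the values $N=30$ and $a_0\approx0.387$ of [4] give about $1.7$. This agrees in magnitude with the scale of about 1 reported there, although $\mu/N$ is not large in that simulation.

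### B. Dark-bright solitons

**Theorem 3 (the role of the sign).** Let $U$ be given by (16).

(a) For every $T_0>0$, Proposition 3 and the bounds (17) and (18) hold for all $N$, all $\omega$ and all $T\ge T_0$, with constants depending only on $U$ and $T_0$. In particular, there is no transition in the thermodynamic limit, where $\langle m\rangle$ is given by (19).

(b) If $U>0$ everywhere, all conclusions of Theorem 1 hold for $\omega N\le c$, with $\omega$ in place of $\mu$ and with constants depending only on $U$.

(c) Suppose $\min U=-E<0$, as holds for every out-of-phase chain. Let $\omega N\to0$, with $N\ge2$ fixed or growing, and put
$$T=t\,T_c,\qquad T_c=\frac{E}{\ln(1/\omega N)}.$$
Then
$$\frac1n\sum_j\langle U(r_j)\rangle\to\begin{cases}-E,&0<t<1,\\ 0,&t>1.\end{cases}$$
For fixed $a_0$ and $t>1$, we have $\langle m\rangle\to0$. If $a_0>0$ is the only minimizer of $U$, then $\langle m\rangle\to1$ for $t<1$.

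The mechanism in (c) is a Saha-type balance of binding energy and entropy. It is known for untrapped systems in coupled dilute, low-temperature limits [14].

*Proof.* Parts (a) and (b) follow as Theorem 1 did, using Lemma 1(a) and Lemma 4. For (c), put $\Lambda=\ln(1/\omega N)$ and $V=\gamma r^TGr/2$. Then $\beta E=\Lambda/t$ and $\gamma N^2=\beta e^{-2\Lambda}$.

*The case $t>1$.* Given the other gaps, $r_j$ has density proportional to $e^{-\beta U}\rho$, where
$$\rho(r)=e^{-\Pi_jr-\gamma G_{jj}r^2/2},\qquad \Pi_j=\gamma\sum_{k\ne j}G_{jk}r_k\ge0 .$$
Comparison with $U=0$, followed by scaling, gives $\langle e^{V/2}\rangle\le2^{n/2}e^{2n\beta\sup|U|}$. Hence $\langle V\rangle\le Cn\Lambda$. By the Cauchy-Schwarz inequality, $\Pi_j^2\le2\gamma G_{jj}V$, so
$$\langle\Pi_j^2\rangle\le C\Lambda^2e^{-2\Lambda}.$$

Fix $1/t<\theta<1$. With probability tending to 1, uniformly in $j$, we have $\Pi_j\le e^{-\theta\Lambda}$, and then $\int\rho\,dr\ge ce^{\theta\Lambda}$. In contrast,
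$$\int|e^{-\beta U}-1|\,dr\le C\Lambda e^{\Lambda/t},\qquad \int\rho\,|U|\,dr\le C,\qquad \Big|\int\rho\cos qr\,dr\Big|\le\frac1q .$$
The last bound holds because $\rho$ decreases from 1 to 0. So the conditional means of $U$ and $\cos qr$ tend to zero on this event. Both functions are bounded, and the claim follows.

*The case $t<1$.* Fix $0<\zeta<E(1-t)/2$, and choose $R$ with $U>-\zeta$ on $(R,\infty)$. Let $X$ count the gaps with $U(r_j)\ge-E+\zeta$. In $e^{\beta\zeta X}\prod_je^{-\beta U(r_j)}$, the factor belonging to one gap is at most $e^{\beta E}$ on $[0,R]$ and at most $e^{2\beta\zeta}$ beyond $R$.

For any vector $\xi$, we have $V\ge\xi\cdot r-\xi^TL\xi/(2\gamma)$. The choice $\xi_j=\sqrt\gamma\,d_j$ gives $V\ge\xi\cdot r-N/2$. Since $2\beta\zeta+\Lambda\le\beta E$, for $\beta\ge1$ we obtain
$$Z(\beta,0)\,\langle e^{\beta\zeta X}\rangle\le e^{N/2}e^{n\beta E}\prod_j\Big(R+\frac N{d_j}\Big)\le C^ne^{n\beta E}.$$

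For any $\zeta'>0$, restrict every gap to a fixed bounded interval on which $U<-E+\zeta'$. There $V\le C\gamma N^3=o(n)$, so $Z(\beta,0)\ge c^ne^{n\beta(E-\zeta')}$. Jensen's inequality gives
$$\langle X\rangle/n\le\zeta'/\zeta+O(1/\beta).$$
Since $\zeta'$ is arbitrary, $\langle X\rangle/n\to0$. Since $\zeta$ can be arbitrarily small, the gaps concentrate on the minimizers of $U$. This proves both claims for $t<1$. ∎

The simulations of [4] were not in the regime $\omega N\ll1$, so their smooth DB curve is consistent with part (c).

## V. Conclusions and Future Challenges

For dark solitons, the gradual melting seen in [4] is neither a finite-size effect nor a consequence of choosing $m$ among local order parameters. It holds uniformly in the soliton number, the chemical potential and the temperature, and the order parameter is given by (18). DB chains also melt smoothly in the ordinary thermodynamic limit. In the dilute limit, the out-of-phase chain dissociates sharply at $T_c=E/\ln(1/\omega N)$.

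These theorems concern the canonical ensemble of the nearest-neighbor particle models. We have not shown that the particle dynamics or the Gross-Pitaevskii flow relaxes to that ensemble. The exchange of bright mass between DB solitons, and the two-dimensional vortex clouds proposed in [4], also remain open.
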